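\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Free}{Free}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Schur coefficients of Macdonald polynomials at $t=q^k$\\ through multiline queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
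\maketitle

\begin{abstract}
Multiline queues describe the monomial expansion of the Macdonald polynomials, and at $t=0$ they also describe the Schur expansion. Haglund conjectured that Schur positivity persists on every curve $t=q^k$: the Schur coefficients of $J_\lambda(X;q,q^k)/(1-q)^{|\lambda|}$ should lie in $\NN[q]$. We prove this for two families of coefficients.

The first family fills a full-dimensional cone of pairs of partitions, for every $k\geq 2$ and every number of rows. There the Schur coefficient is a sum over multiline queues decorated with arrows. For each $k$ and each bound on the number of rows, this settles the conjecture for a positive proportion of the nonzero coefficients. The second family allows every shape $\lambda$, and consists of the Schur indices whose partial sums are within one of those of $\lambda$. For these we give a formula in both $q$ and $t$, and we also prove the nonnegativity conjectured by Alexandersson--Haglund--Wang for Jack polynomials. Two complementation rules carry both results to further pairs. The general conjecture remains open.
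\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiline queues were introduced by Ferrari and Martin \cite{FM} to describe the stationary distribution of a multispecies exclusion process on a circle. Corteel, Mandelshtam, and Williams \cite{CMW} equipped them with weights in $q$ and $t$, and obtained the Macdonald polynomials as their generating functions:
\begin{equation}\label{eq:CMW}
P_\lambda(X;q,t)=\sum_M \wt(M)\,x^M .
\end{equation}
The Schur expansion is much harder to see. At $t=0$ its coefficients are Kostka--Foulkes polynomials, given by the charge statistic of Lascoux and Sch\"utzenberger \cite{LS}. Mandelshtam and Valencia-Porras \cite{MV} recovered this expansion from \eqref{eq:CMW} by collapsing multiline queues. Our aim is to find positive formulas away from $t=0$.

Some restriction on the parameters is necessary. The coefficient of $s_{(1^m)}$ in the integral form $J_{(m)}$ is $(1-t)(q-t)\cdots(q^{m-1}-t)$, which changes sign repeatedly in the square $0<q,t<1$. It is nonnegative there when $t$ is a positive integer power of $q$, and Haglund conjectured that this reflects a general phenomenon (see \cite{AHW,Bha}).

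\begin{conjecture}[Haglund]\label{conj:H}
For all partitions $\lambda,\mu$ of the same size and every integer $k\geq1$,
\[
h^{(k)}_{\lambda\mu}(q):=\frac{\langle J_\lambda(X;q,q^k),s_\mu\rangle}{(1-q)^{|\lambda|}}\in\NN[q].
\]
\end{conjecture}

The polynomials $P_\lambda(X;q,q^k)$ interpolate between $s_\lambda$ at $k=1$ and the $q$-Whittaker polynomial as $k\to\infty$. Yoo \cite{Yoo12,Yoo15} proved the conjecture for several special shapes, including two-column shapes and certain hooks. Bhattacharya \cite{Bha} proved it when one of the Kostka numbers $K_{\lambda\mu}$, $K_{\mu'\lambda'}$ equals one. It is recorded as open in \cite{BDHT,HKOY}. Haglund and Wilson \cite{HW} gave a general formula for the Schur coefficients, with terms of both signs. The Schur positivity of the modified Macdonald polynomials \cite{Hai}, for which combinatorial formulas have recently appeared \cite{K1,K2}, does not settle the question, because the plethysm leading back to $J_\lambda$ introduces signs.

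Our first result expresses Schur coefficients through the monomial expansion \eqref{eq:CMW}. If $\lambda$ has at most $n$ parts, only $\mu$ with at most $kn$ parts can occur. On an explicit full-dimensional polyhedral set of such pairs we show that
\begin{equation}\label{eq:intro1}
\langle P_\lambda(X;q,q^k),s_\mu\rangle=\prod_{i=1}^n\frac{s_{\mu^{(i)}}(1,q,\ldots,q^{k-1})}{s_{\lambda^{(i)}}(1,q,\ldots,q^{k-1})}\ \sum_{(M,A)}\wt(M)\wt(A),
\end{equation}
where $M$ is a multiline queue on $n$ sites and $A$ is a multiset of colored arrows between the sites. The denominators cancel against hook factors of $J_\lambda$ when $\lambda_n\geq k-1$. This proves Conjecture~\ref{conj:H} for a positive proportion of the nonzero coefficients, for each fixed $n$ and $k\geq2$. (See Theorems~\ref{thm:cone} and~\ref{thm:conepos} and Corollary~\ref{cor:density}.)

Our second result places no condition on $\lambda$. If each partial sum of $\lambda-\mu$ is $0$ or $1$, then
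\begin{equation}\label{eq:intro2}
\langle J_\lambda(X;q,t),s_\mu\rangle=\sum_{R}(q-t)^{|R|}\wt(R)\prod_{s\in\Free(R)}\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr),
\end{equation}
where $R$ runs over certain binary forests and $\wt(R)\in\NN[q,t]$. Conjecture~\ref{conj:H} follows for these pairs, whose two Kostka numbers can be arbitrarily large. So do the nonnegativity statements conjectured in \cite{AHW} for Jack polynomials. (See Theorems~\ref{thm:relay} and~\ref{thm:AHW}.)

We do not prove Conjecture~\ref{conj:H} in general. Outside these families our arguments produce terms of both signs, which we have not been able to cancel.

Section~\ref{sec:prelim} collects the facts we use. Sections~\ref{sec:cone} and~\ref{sec:depth} prove \eqref{eq:intro1} and \eqref{eq:intro2}, and can be read independently. Section~\ref{sec:comp} gives two complementation rules that produce new cases of the conjecture from known ones.

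\section{Preliminaries on partitions and Macdonald polynomials}\label{sec:prelim}

We identify a partition $\lambda$ with its set of cells $(i,j)$, $1\leq j\leq\lambda_i$, and pad partitions with zeros when convenient. We write $|\lambda|$ for the size, $\ell(\lambda)$ for the length, $\lambda'$ for the conjugate, and $\leq$ for dominance order. A cell $s=(i,j)$ has $\arm(s)=\lambda_i-j$ and $\leg(s)=\lambda'_j-i$. Set
\[
c_\lambda=\prod_{s\in\lambda}\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr),\qquad
c'_\lambda=\prod_{s\in\lambda}\bigl(1-q^{\arm(s)+1}t^{\leg(s)}\bigr).
\]
The three usual normalizations of the Macdonald polynomials are related by $J_\lambda=c_\lambda P_\lambda=c'_\lambda Q_\lambda$. We use the Hall scalar product, and put
\[
u_{\lambda\mu}(q,t)=\langle P_\lambda(X;q,t),s_\mu\rangle .
\]
Let $\NN=\{0,1,2,\ldots\}$, $[m]_q=(1-q^m)/(1-q)$, and $(z;q)_m=\prod_{r=0}^{m-1}(1-zq^r)$. The coefficient of $x^\beta$ in $f$ is $[x^\beta]f$, and $\CT f$ is the constant term. In $N$ variables let $\delta=(N-1,\ldots,1,0)$ and $a_\delta(x)=\prod_{a<b}(x_a-x_b)$. Then
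\begin{equation}\label{eq:alt}
u_{\lambda\mu}=[x^{\mu+\delta}]\,a_\delta(x)P_\lambda(x_1,\ldots,x_N)\qquad\text{for }\ell(\mu)\leq N .
\end{equation}

The first five facts below are from \cite[Chapter VI, \S\S3, 4, 7, 9]{Mac}. Here $y=(y_1,\ldots,y_n)$.

\begin{enumerate}[label=(M\arabic*)]
\item $P_\lambda$ is $m_\lambda$ plus a combination of $m_\nu$ with $\nu<\lambda$. The $P_\lambda(y)$ with $\ell(\lambda)\leq n$ form a basis of the symmetric polynomials and satisfy $P_{\lambda+(1^n)}(y)=y_1\cdots y_nP_\lambda(y)$. The others vanish.
\item If $T_i$ replaces $y_i$ by $qy_i$, then
\[
\sum_{i=1}^n\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}\,T_iP_\lambda(y)=E(\lambda)P_\lambda(y),\qquad E(\beta):=\sum_{i=1}^nq^{\beta_i}t^{n-i}.
\]
\item For $0<q,t<1$, the polynomial $P_\lambda$ is a sum over semistandard tableaux of shape $\lambda$ with strictly positive weights.
\item At $t=q^k$, the Cauchy identity reads $\sum_\lambda Q_\lambda(x)P_\lambda(y)=\prod_{a,i}(x_ay_i;q)_k^{-1}$.
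\item At $t=q^k$, put $\Delta(y)=\prod_{i\neq j}(y_i/y_j;q)_k$. For $\lambda,\nu$ of length at most $n$, the constant term $\CT P_\lambda(y)P_\nu(y^{-1})\Delta(y)$ is nonzero if and only if $\lambda=\nu$.
\end{enumerate}

The nonattacking formula of Haglund, Haiman, and Loehr \cite[\S8]{HHL} writes $J_\lambda$ as a sum over fillings. Each term is a monomial in $X,q,t$ times $|\lambda|$ factors of the form $1-q^at^b$ with $a,b\geq0$. Hence:

\begin{enumerate}[label=(M\arabic*),start=6]
\item The monomial coefficients of $J_\lambda(X;q,q^k)/(1-q)^{|\lambda|}$ lie in $\NN[q]$. In particular $h^{(k)}_{\lambda\mu}\in\mathbb{Z}[q]$.
\end{enumerate}

Let $y^{[k]}$ denote the $kn$ variables $q^ry_i$ with $0\leq r<k$ and $1\leq i\leq n$. Comparing (M4) with the Cauchy identity for Schur functions gives, at $t=q^k$,
\begin{equation}\label{eq:Qside}
s_\mu(y^{[k]})=\sum_{\ell(\lambda)\leq n}\langle Q_\lambda,s_\mu\rangle\,P_\lambda(y).
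\end{equation}
Thus $h^{(k)}_{\lambda\mu}=0$ unless $\ell(\mu)\leq k\,\ell(\lambda)$.

\section{A multiline queue formula on a full-dimensional cone}\label{sec:cone}

In this section we fix $k\geq2$ and $n\geq1$, and set $t=q^k$ and $N=kn$. The partitions $\lambda$ and $\mu$ have the same size, with $\ell(\lambda)\leq n$ and $\ell(\mu)\leq N$.

\subsection{Separated pairs}

We cut the last $N-n$ parts of $\mu$ into $n$ blocks of $k-1$ parts each. The block with the smallest parts is attached to $\mu_1$, the next block to $\mu_2$, and so on.

\begin{defn}\label{def:sep}
Put $p_r=N-r(k-1)$ for $0\leq r\leq n$, so that $p_0=N$ and $p_n=n$. For $1\leq i\leq n$ define
\[
B_i=\{i\}\cup\{p_i+1,\ldots,p_{i-1}\},\qquad \beta_i=\sum_{a\in B_i}\mu_a,\qquad
\mu^{(i)}=\bigl(\mu_i+k(n-i),\ \mu_{p_i+1},\ldots,\mu_{p_{i-1}}\bigr).
\]
The same rule applied to $\lambda$ gives the one-row partition $\lambda^{(i)}=(\lambda_i+k(n-i))$. We call $(\lambda,\mu)$ \emph{separated} if
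\begin{align}
\mu_{n+1}+\cdots+\mu_N&<\lambda_n+k,\tag{S1}\\
d_r:=\sum_{i\leq r}(\lambda_i-\beta_i)&\leq\mu_{p_r}-\mu_{p_r+1}\qquad\text{for }1\leq r<n.\tag{S2}
\end{align}
\end{defn}

\begin{defn}
An \emph{arrow} consists of two sites $1\leq i<j\leq n$ and a color $(s,s')\in\{1,\ldots,k-1\}^2$ other than $(1,1)$. Its weight is $q^{s-s'}$ and its content is $y_j/y_i$. Weights and contents of multisets of arrows are defined multiplicatively. The generating series of all finite multisets of arrows is
\[
\Theta(y)=\sum_A\wt(A)\,y^A=\prod_{i<j}\frac{1-y_j/y_i}{\prod_{s,s'=1}^{k-1}(1-q^{s-s'}y_j/y_i)} .
\]
There are $k(k-2)$ colors, so $\Theta=1$ when $k=2$.
\end{defn}

\begin{theorem}\label{thm:cone}
If $(\lambda,\mu)$ is separated, then
\begin{equation}\label{eq:cone}
u_{\lambda\mu}(q,q^k)=\prod_{i=1}^n\frac{s_{\mu^{(i)}}(1,q,\ldots,q^{k-1})}{s_{\lambda^{(i)}}(1,q,\ldots,q^{k-1})}\cdot[y^\beta]\,P_\lambda(y;q,q^k)\,\Theta(y).
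\end{equation}
\end{theorem}

Substituting \eqref{eq:CMW} gives \eqref{eq:intro1}, where the sum is over multiline queues $M$ of shape $\lambda$ on $n$ sites and multisets of arrows $A$ with $y^My^A=y^\beta$. Before proving Theorem~\ref{thm:cone}, we draw its consequences.

\begin{theorem}\label{thm:conepos}
Suppose that $(\lambda,\mu)$ is separated and $\lambda_n\geq k-1$. Let $\pi=((k-1)^n)$ and $\nu=\lambda-\pi$. Then
\begin{equation}\label{eq:conepos}
h^{(k)}_{\lambda\mu}(q)=\bigl([k-1]_q!\bigr)^n\prod_{i=1}^ns_{\mu^{(i)}}(1,q,\ldots,q^{k-1})\cdot[y^{\beta-\pi}]\,\frac{J_\nu(y;q,q^k)}{(1-q)^{|\nu|}}\,\Theta(y),
\end{equation}
and $h^{(k)}_{\lambda\mu}\in\NN[q]$.
\end{theorem}

\begin{proof}
For $j\leq k-1$, the cell $(i,j)$ of $\lambda$ has arm $\lambda_i-j$ and leg $n-i$. The remaining cells have the arms and legs of the cells of $\nu$. Therefore
\[
\frac{c_\lambda}{(1-q)^{n(k-1)}c_\nu}=\prod_{i=1}^n\prod_{r=1}^{k-1}[\lambda_i+k(n-i)+r]_q
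=\prod_{i=1}^n[k-1]_q!\;s_{\lambda^{(i)}}(1,q,\ldots,q^{k-1}).
\]
Multiply \eqref{eq:cone} by $c_\lambda/(1-q)^{|\lambda|}$ and use $P_\lambda(y)=y^\pi P_\nu(y)$ to obtain \eqref{eq:conepos}. By (M6), every factor on its right side lies in $\NN[q,q^{-1}]$, and the left side is a polynomial.
\end{proof}

\begin{example}\label{ex:cone}
Let $n=k=2$, $\lambda=(6,4)$, and $\mu=(4,3,2,1)$. Then $\beta=(5,5)$, $\mu^{(1)}=(6,1)$, and $\mu^{(2)}=(3,2)$. The pair is separated, and \eqref{eq:conepos} gives
\[
h^{(2)}_{\lambda\mu}=q^3[2]_q^5[3]_q[4]_q[6]_q^2[7]_q[8]_q .
\]
For an example with arrows, let $n=2$, $k=3$, $\lambda=(4,2)$, and $\mu=(3,1,1,1)$. Now $\beta=(3,3)$, $\mu^{(1)}=(6)$, $\mu^{(2)}=(1,1,1)$, and $\nu=(2)$. We have
\[
\frac{J_{(2)}(y;q,q^3)}{(1-q)^2}=[3]_q[4]_q(y_1^2+y_2^2)+[2]_q[3]_q^2\,y_1y_2,\qquad \Theta=1+q^{-1}[3]_q\,\frac{y_2}{y_1}+\cdots .
\]
The coefficient of $y_1y_2$ in the product is $q^{-1}[2]_q[3]_q^3$, and $h^{(3)}_{\lambda\mu}=q^2[2]_q^2[3]_q^3[7]_q[8]_q$.
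\end{example}

\begin{corollary}\label{cor:density}
Consider the pairs with $\ell(\lambda)\leq n$, $|\lambda|=|\mu|\leq m$, and $h^{(k)}_{\lambda\mu}\neq0$. The proportion of them covered by Theorem~\ref{thm:conepos} is bounded away from zero as $m\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:Qside}, all these pairs lie in the hyperplane $|\lambda|=|\mu|$ of $\mathbb{R}^n\times\mathbb{R}^N$, so there are $O(m^{n+N-1})$ of them. In this hyperplane, consider the open cone on which $\lambda$, $\mu$, and $\beta$ are positive and strictly decreasing, and
\[
\mu_{n+1}+\cdots+\mu_N<\lambda_n,\qquad 0<d_r<\mu_{p_r}-\mu_{p_r+1}\quad(1\leq r<n).
\]
To see that it is nonempty, fix $\mu_{n+1}>\cdots>\mu_N>0$ and admissible values of the $d_r$. Then take $\mu_i=(n+1-i)C$ for $i\leq n$ with $C$ large, and solve for $\lambda$.

The cone therefore contains at least a constant times $m^{n+N-1}$ lattice points of size at most $m$, for large $m$. Each is separated and has $\lambda_n>N-n\geq k-1$. At each of them $\beta$ is a partition with $\beta\leq\lambda$, so \eqref{eq:cone} is positive for $0<q<1$ by (M3).
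\end{proof}

\subsection{From $n$ variables to $kn$ variables}

The proof of Theorem~\ref{thm:cone} starts by writing $P_\lambda(x_1,\ldots,x_N)$ in terms of $P_\lambda$ in $n$ variables. We evaluate a constant term as a sum over a grid, at many points of which $\Delta$ vanishes. This device goes back to the proof of the $q$-Dyson identity by K\'arolyi and Nagy \cite{KN}, and the resulting sum is akin to those in Kajihara's transformation \cite{Kaj}.

For $H=\{a_1<\cdots<a_n\}\subseteq\{1,\ldots,N\}$ and $\mathbf r\in\{0,\ldots,k-1\}^n$, define
\begin{equation}\label{eq:Sigma}
\Sigma_{H,\mathbf r}=P_\lambda(y)\,\Delta(y)\prod_{i=1}^n\ \prod_{(a,s)\neq(a_i,r_i)}\frac{1}{1-q^sx_a/y_i}\ \Bigg|_{\,y_i=q^{r_i}x_{a_i}},
\end{equation}
where $(a,s)$ ranges over $1\leq a\leq N$ and $0\leq s<k$.

\begin{lemma}\label{lem:grid}
There is a nonzero $\kappa\in\QQ(q)$, depending only on $\lambda,n,k$, such that
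\[
\kappa\,P_\lambda(x_1,\ldots,x_N)=\sum_{H,\mathbf r}\Sigma_{H,\mathbf r}.
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=\prod_{a,s}(z-q^sx_a)$, and expand $1/\phi(z)$ in powers of $z^{-1}$. By (M4),
\[
\prod_{i=1}^n\frac{y_i^{kN}}{\phi(y_i)}=\sum_\nu Q_\nu(x)P_\nu(y^{-1}).
\]
Put $f(y)=P_\lambda(y)\Delta(y)\prod_iy_i^{kN-1}$. This is a symmetric polynomial, since no exponent of $y_i$ in $\Delta$ is below $-k(n-1)$. By (M5), the coefficient of $(y_1\cdots y_n)^{-1}$ in $f(y)/\prod_i\phi(y_i)$ is a nonzero multiple of $P_\lambda(x)$.

The roots $\xi$ of $\phi$ are distinct, so partial fractions give $[z^{-1}]\,z^m/\phi(z)=\sum_\xi\xi^m/\phi'(\xi)$ for $m\geq0$. The same coefficient therefore equals
\[
\sum_{\xi_1,\ldots,\xi_n}\frac{f(\xi_1,\ldots,\xi_n)}{\phi'(\xi_1)\cdots\phi'(\xi_n)} .
\]
Write $\xi_i=q^{r_i}x_{a_i}$. If $a_i=a_j$ with $i\neq j$ and $r_i\leq r_j$, then $(\xi_i/\xi_j;q)_k=0$ and the term vanishes. By symmetry, the remaining terms sum to $n!$ times those with $a_1<\cdots<a_n$, which are the $\Sigma_{H,\mathbf r}$.
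\end{proof}

We expand each $\Sigma_{H,\mathbf r}$ as a Laurent monomial times a power series in the ratios $x_{a+1}/x_a$. Thus $(1-cx_a/x_b)^{-1}$ becomes $\sum_{m\geq0}(cx_a/x_b)^m$ if $a>b$, and $-\sum_{m\geq1}(cx_a/x_b)^{-m}$ if $a<b$. Write $l_a=\mu_a+N-a$, so that $l=\mu+\delta$, and let $H_0=\{1,\ldots,n\}$.

\begin{lemma}\label{lem:otherH}
If \textup{(S1)} holds and $H\neq H_0$, then $[x^l]\,a_\delta(x)\Sigma_{H,\mathbf r}=0$.
\end{lemma}

\begin{proof}
We bound the total degree in $x_1,\ldots,x_n$ of the monomials in each factor of \eqref{eq:Sigma}. Let $p=|H\cap H_0|\leq n-1$. The factor $P_\lambda(y)$ has degree at most $\lambda_1+\cdots+\lambda_p$, and $\Delta(y)$ has degree at most $kp(n-p)$. Each of the $kn(n-p)$ inverse factors with $a\leq n<a_i$ has degree at most $-1$. All other inverse factors have degree at most $0$. The total is at most
\[
\lambda_1+\cdots+\lambda_p-k(n-p)^2\leq|\lambda|-\lambda_n-k<\mu_1+\cdots+\mu_n ,
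\]
by (S1). Since $a_\delta$ has degree at most $\delta_1+\cdots+\delta_n$, the monomial $x^l$ does not occur.
\end{proof}

Call an ordered set partition $\mathbf I=(I_1,\ldots,I_n)$ of $\{1,\ldots,N\}$ a \emph{grouping} if $|I_i|=k$ and $i\in I_i$ for all $i$. Its sign is that of the permutation which lists $I_1,\ldots,I_n$ in turn, each in increasing order. The sets of Definition~\ref{def:sep} form a grouping $\mathbf B$. For a $k$-element set $I$, put
\[
V_\mu(I)=\det\bigl(q^{s\,l_a}\bigr)_{a\in I,\ 0\leq s<k},
\]
and for a grouping put $\beta(\mathbf I)_i=\sum_{a\in I_i}l_a-\sum_{a\in B_i}\delta_a$. Note that $\beta(\mathbf B)=\beta$.

\begin{lemma}\label{lem:groupings}
There is a nonzero $\kappa'\in\QQ(q)$, depending only on $\lambda,n,k$, such that every $\mu$ satisfying \textup{(S1)} has
\begin{equation}\label{eq:groupings}
u_{\lambda\mu}(q,q^k)=\kappa'\sum_{\mathbf I}\sgn(\mathbf I)\prod_{i=1}^nV_\mu(I_i)\cdot[y^{\beta(\mathbf I)}]\,P_\lambda(y)\Theta(y),
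\end{equation}
where the sum is over all groupings.
\end{lemma}

\begin{proof}
By \eqref{eq:alt} and Lemmas~\ref{lem:grid} and~\ref{lem:otherH}, we have $\kappa\,u_{\lambda\mu}=\sum_{\mathbf r}[x^l]\,a_\delta(x)\Sigma_{H_0,\mathbf r}$. Let $w$ be the list of the $N$ quantities $w_{i,s}=q^s/y_i$, in lexicographic order of $(i,s)$. Cauchy's determinant is
\[
\frac{a_\delta(x)\,a_\delta(w)}{\prod_{a,i,s}(1-x_aw_{i,s})}=\det\Bigl(\frac1{1-x_aw_{i,s}}\Bigr)_{a,\,(i,s)} .
\]
Multiply both sides by $\prod_{i\leq n}(1-x_iw_{i,r_i})$, placing the $i$-th factor in row $i$, and then set $y_i=q^{r_i}x_i$. We obtain
\begin{equation}\label{eq:det}
a_\delta(x)\,\Sigma_{H_0,\mathbf r}=P_\lambda(y)\,\frac{\Delta(y)}{a_\delta(w)}\,\det D_{\mathbf r}\ \Big|_{\,y_i=q^{r_i}x_i}.
\end{equation}
Row $i\leq n$ of $D_{\mathbf r}$ is the unit vector in column $(i,r_i)$, and row $a>n$ has entries $(1-x_aw_{i,s})^{-1}$.

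We first simplify $\Delta(y)/a_\delta(w)$. The differences $w_{i,s}-w_{i,s'}$ with $i$ fixed contribute a nonzero constant times $y_i^{\binom k2}$. For $i<j$ and $v=y_j/y_i$, we have
\[
w_{i,s}-w_{j,s'}=-q^{s'}y_j^{-1}(1-q^{s-s'}v),\qquad 1-q^s/v=-q^sv^{-1}(1-q^{-s}v).
\]
So the pair $i<j$ contributes a nonzero constant times
\[
y_j^{k^2}v^{-k}\,\frac{\prod_{s=0}^{k-1}(1-q^sv)(1-q^{-s}v)}{\prod_{s,s'=0}^{k-1}(1-q^{s-s'}v)}
=y_j^{k^2}v^{-k}\,\frac{1-v}{\prod_{s,s'=1}^{k-1}(1-q^{s-s'}v)} .
\]
Hence $\Delta(y)/a_\delta(w)=\kappa''y^b\,\Theta(y)$, where $\kappa''\neq0$ depends only on $n$ and $k$, and
\[
b_i=\binom k2+k(n-1)+k(k-2)(i-1)=(N-i)+(i-1)(k-1)^2+\binom{k-1}2=\sum_{a\in B_i}\delta_a .
\]

Now we extract the coefficient of $x^l$ from \eqref{eq:det}. A variable $x_a$ with $a>n$ occurs only in row $a$ of $D_{\mathbf r}$. Taking the coefficient of $x_a^{l_a}$ replaces that row by $(q^{s\,l_a}y_i^{-l_a})_{(i,s)}$. Apply the Laplace expansion along the $n$ blocks of $k$ columns. The unit rows force row $i$ to be used with block $i$, so only groupings contribute.

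For a grouping $\mathbf I$, the minor of block $i$ is $\prod_{a\in I_i\setminus\{i\}}y_i^{-l_a}$ times the determinant $V_\mu(I_i)$ with its row $i$ replaced by the unit vector in position $r_i$. The coefficient of $x_1^{l_1}\cdots x_n^{l_n}$ after the substitution $y_i=q^{r_i}x_i$ is $\prod_iq^{r_il_i}$ times the coefficient of $y_1^{l_1}\cdots y_n^{l_n}$ before it. The latter extraction gives $[y^{\beta(\mathbf I)}]P_\lambda\Theta$, which does not depend on $\mathbf r$. Summing the unit vectors over $r_i$ with the weights $q^{r_il_i}$ restores row $i$ of $V_\mu(I_i)$. This proves \eqref{eq:groupings} with $\kappa'=\kappa''/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $\mathbf I\neq\mathbf B$ be a grouping, and choose $r<n$ with $I_1\cup\cdots\cup I_r\neq B_1\cup\cdots\cup B_r$. Both unions consist of $1,\ldots,r$ together with $r(k-1)$ indices greater than $n$. For $\mathbf B$ these are the last indices $p_r+1,\ldots,N$. Since $l$ is strictly decreasing, (S2) gives
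\[
\sum_{i\leq r}\bigl(\beta(\mathbf I)_i-\beta_i\bigr)\geq l_{p_r}-l_{p_r+1}=\mu_{p_r}-\mu_{p_r+1}+1>d_r .
\]
So the $r$-th partial sum of $\beta(\mathbf I)$ exceeds that of $\lambda$. No monomial of $P_\lambda\Theta$ has this property. Thus only $\mathbf I=\mathbf B$ contributes to \eqref{eq:groupings}.

The numbers $l_a$ with $a\in B_i$ are, in order, $\mu^{(i)}_j+(k-j)+(i-1)(k-1)$ for $1\leq j\leq k$. By the bialternant formula, $V_\mu(B_i)$ is $s_{\mu^{(i)}}(1,q,\ldots,q^{k-1})$ times a factor independent of $\mu$. Consequently
\[
u_{\lambda\mu}(q,q^k)=C\prod_{i=1}^ns_{\mu^{(i)}}(1,q,\ldots,q^{k-1})\cdot[y^\beta]P_\lambda\Theta
\]
for every separated pair, with $C$ independent of $\mu$. The pair $(\lambda,\lambda)$ is separated, and it has $\beta=\lambda$, $u_{\lambda\lambda}=1$, and $[y^\lambda]P_\lambda\Theta=1$. This determines $C$ and gives \eqref{eq:cone}.
\end{proof}

\section{Schur coefficients of depth one}\label{sec:depth}

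If $\ell(\mu)\leq n$ and $\mu\leq\lambda$, condition (S2) forces $\mu=\lambda$. So the previous section does not reach the other Schur functions of length at most $\ell(\lambda)$ in $P_\lambda$. We now treat the indices nearest to $\lambda$, with $q$ and $t$ independent.

\begin{defn}
For partitions $\mu\leq\lambda$, the \emph{depth} of $(\lambda,\mu)$ is $\max_r\sum_{i\leq r}(\lambda_i-\mu_i)$.
\end{defn}

\subsection{Relays}

Fix $\lambda$, and work in $n$ variables with $n\geq|\lambda|$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit vectors.

\begin{defn}
A \emph{move} is a pair $(i,j)$ with $i<j$ such that $\lambda-\varepsilon_i+\varepsilon_j$ is a partition. Equivalently, $\lambda_i>\lambda_{i+1}$, $\lambda_{j-1}>\lambda_j$, and $\lambda_i-\lambda_j\geq2$. The \emph{cell} of the move is $(i,\lambda_j+1)\in\lambda$.
\end{defn}

The cell of $(i,j)$ lies in a column of height $j-1$. It therefore determines the move, and its factor in $c_\lambda$ is
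\begin{equation}\label{eq:hook}
1-q^{\lambda_i-\lambda_j-1}t^{j-i}.
\end{equation}

Suppose that $(\lambda,\mu)$ has depth at most one. Then $\lambda-\mu=\sum_{p}(\varepsilon_{i_p}-\varepsilon_{j_p})$ for a unique sequence $i_1<j_1<i_2<j_2<\cdots$. Each $(i_p,j_p)$ is a move, because $\mu_{i_p}\geq\mu_{i_p+1}\geq\cdots\geq\mu_{j_p}$.

\begin{defn}\label{def:relay}
A \emph{relay} of a move $(i,j)$ is a binary tree defined recursively. Its root is labeled $(i,j)$ and carries a \emph{step} $(a,b)$ with $i\leq a<b\leq j$.
\begin{itemize}
\item If $a>i$, then $(i,a)$ must be a move, and the left subtree is a relay of it. Otherwise the left subtree is empty.
\item If $b<j$, then $(b,j)$ must be a move, and the right subtree is a relay of it. Otherwise the right subtree is empty.
\end{itemize}
With $\gamma=\lambda-\varepsilon_i+\varepsilon_j$, the weight of a node labeled $(i,j)$ with step $(a,b)$ is
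\begin{equation}\label{eq:nodewt}
W_{ij}^{ab}=\sum_{r=a}^{b-1}t^{\,j-1-r}q^{\gamma_{r+1}-\gamma_j}\,[\gamma_r-\gamma_{r+1}+1]_q .
\end{equation}
Let $\Rel(\lambda,\mu)$ be the set of forests consisting of one relay of each $(i_p,j_p)$. For such a forest $R$, let $|R|$ be its number of nodes and $\wt(R)$ the product of their weights. Let $\Free(R)$ be the set of cells of $\lambda$ that are not the cell of any label in $R$.
\end{defn}

Since $\gamma$ is a partition, $\wt(R)\in\NN[q,t]$. The labels in $R$ are distinct, so $|R|+|\Free(R)|=|\lambda|$.

\begin{theorem}\label{thm:relay}
If $(\lambda,\mu)$ has depth at most one, then \eqref{eq:intro2} holds with the sum over $R\in\Rel(\lambda,\mu)$. In particular, for every $k\geq1$,
\begin{equation}\label{eq:relaypos}
h^{(k)}_{\lambda\mu}(q)=\sum_{R\in\Rel(\lambda,\mu)}\bigl(q\,[k-1]_q\bigr)^{|R|}\,\wt(R)\big|_{t=q^k}\prod_{s\in\Free(R)}\bigl[\arm(s)+k(\leg(s)+1)\bigr]_q\ \in\NN[q].
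\end{equation}
\end{theorem}

\begin{example}\label{ex:relay}
Let $\lambda=(4,2)$ and $\mu=(3,2,1)$. The move $(1,3)$ has three relays. The root has step $(1,3)$ and no children, or step $(1,2)$ and the child $(2,3)$, or step $(2,3)$ and the child $(1,2)$. Their weights are $(1+q)(1+qt)$, $qt(1+q)$, and $1+q$. Hence
\[
u_{\lambda\mu}=\frac{(q-t)(1+q)(1+qt)}{1-q^3t^2}\Bigl(1+\frac{q-t}{1-qt}\Bigr).
\]
At $t=0$ this is the Kostka--Foulkes polynomial $K_{\mu'\lambda'}(q)=q+2q^2+q^3$. At $t=q^2$ it gives $h^{(2)}_{\lambda\mu}=q[2]_q^5[6]_q^2$.
\end{example}

\subsection{A recursion for squarefree coefficients}

Solving the eigenvalue equation (M2) by a triangular recursion is classical; see \cite{Mac,LLM}. In general the recursion has signs, and its denominators do not factor. We will see that both difficulties disappear at depth one.

For $S\subseteq\{1,\ldots,n-1\}$, put
\[
\lambda^S=\lambda-\sum_{r\in S}(\varepsilon_r-\varepsilon_{r+1}),\qquad C(S)=[x^{\lambda^S+\delta}]\,a_\delta(x)P_\lambda(x_1,\ldots,x_n).
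\]
The vector $\lambda^S$ need not be a partition. We write $[a,b)=\{a,\ldots,b-1\}$ and $C_{ab}=C([a,b))$, so that $C_{aa}=1$.

\begin{lemma}\label{lem:rec}
With $\gamma=\lambda^S$,
\begin{equation}\label{eq:rec}
\bigl(E(\lambda)-E(\gamma)\bigr)C(S)=\frac{q-t}{qt}\sum_{\emptyset\neq[a,b)\subseteq S}C\bigl(S\setminus[a,b)\bigr)\sum_{r=a}^{b-1}t^{n-r}\bigl(q^{\gamma_{r+1}}-q^{\gamma_r+1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $F=a_\delta P_\lambda$. Then (M2) becomes
\[
\sum_{i=1}^n\prod_{j\neq i}\frac{tx_i-x_j}{qx_i-x_j}\,T_iF=E(\lambda)F .
\]
Put $z_r=x_{r+1}/x_r$. By (M1), $F$ is $x^{\lambda+\delta}$ times a polynomial in the $z_r$, in which $\prod_{r\in S}z_r$ has coefficient $C(S)$. We expand the rational factors in the $z_r$ and work modulo all $z_r^2$. Any two ratios $x_i/x_a$ with $a<i$ share the factor $z_{i-1}$, and any two ratios $x_b/x_i$ with $b>i$ share $z_i$. So
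\[
\prod_{j\neq i}\frac{tx_i-x_j}{qx_i-x_j}\equiv\Bigl(\frac tq\Bigr)^{n-i}\Bigl(1+(q-t)\sum_{a<i}\frac{x_i}{x_a}\Bigr)\Bigl(1-\frac{q-t}{qt}\sum_{b>i}\frac{x_b}{x_i}\Bigr).
\]
Write $e_i(\eta)=q^{\eta_i}t^{n-i}$. Modulo squares, the operator multiplies $x^{\eta+\delta}$ by
\[
E(\eta)+\frac{q-t}{qt}\sum_{a<b}\frac{x_b}{x_a}\Bigl(qt\,e_b(\eta)-e_a(\eta)-(q-t)\sum_{a<i<b}e_i(\eta)\Bigr).
\]
When $\gamma=\eta-\varepsilon_a+\varepsilon_b$, we have $e_a(\eta)=qe_a(\gamma)$ and $qe_b(\eta)=e_b(\gamma)$. The inner parenthesis then equals
\[
\sum_{r=a}^{b-1}\bigl(te_{r+1}(\gamma)-qe_r(\gamma)\bigr)=\sum_{r=a}^{b-1}t^{n-r}\bigl(q^{\gamma_{r+1}}-q^{\gamma_r+1}\bigr).
\]
Comparing coefficients of $x^{\lambda^S+\delta}$ gives \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:mult}
$C(S)=\prod_IC(I)$, where $I$ runs over the maximal intervals of $S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the empty set being trivial. If $I=[i,j)$ is a maximal interval of $S$, then $\lambda^S$ and $\lambda^I$ agree in positions $i,\ldots,j$. These ranges of positions are disjoint for distinct $I$, so
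\[
E(\lambda)-E(\lambda^S)=\sum_I\bigl(E(\lambda)-E(\lambda^I)\bigr).
\]
Group the terms on the right of \eqref{eq:rec} by the interval $I$ containing $[a,b)$. By the induction hypothesis and \eqref{eq:rec} for $I$, that group sums to $\bigl(E(\lambda)-E(\lambda^I)\bigr)\prod_{I'}C(I')$. It remains to divide by $E(\lambda)-E(\lambda^S)$, which is nonzero for $S\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
Let $(i,j)$ be a move. For $S=[i,j)$ we have
\[
E(\lambda)-E(\lambda^S)=(1-q)\,q^{\lambda_j}t^{n-j}\bigl(1-q^{\lambda_i-\lambda_j-1}t^{j-i}\bigr).
\]
Lemmas~\ref{lem:rec} and~\ref{lem:mult} therefore give
\begin{equation}\label{eq:riccati}
C_{ij}=\frac{q-t}{1-q^{\lambda_i-\lambda_j-1}t^{j-i}}\sum_{i\leq a<b\leq j}W_{ij}^{ab}\,C_{ia}C_{bj}.
\end{equation}
We claim that $C_{ia}=0$ if $i<a<j$ and $(i,a)$ is not a move. Let $\eta=\lambda-\varepsilon_i+\varepsilon_a$. Since $\lambda_i>\lambda_{i+1}$, the vector $\eta$ can fail to be weakly decreasing only between positions $a-1$ and $a$, and moreover $\eta_{a-1}\geq\lambda_a=\eta_a-1$. So $\eta_a=\eta_{a-1}+1$. Then $\eta+\delta$ has two equal entries, and its coefficient in the antisymmetric polynomial $a_\delta P_\lambda$ is zero.

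Likewise, suppose that $i<b<j$ and $(b,j)$ is not a move. Since $\lambda_{j-1}>\lambda_j$, the vector $\eta=\lambda-\varepsilon_b+\varepsilon_j$ has $\eta_{b+1}=\eta_b+1$, and so $C_{bj}=0$.

Thus only the steps allowed in Definition~\ref{def:relay} contribute to \eqref{eq:riccati}. Iterating it, and using \eqref{eq:alt} and Lemma~\ref{lem:mult}, we find
\[
u_{\lambda\mu}=\sum_{R\in\Rel(\lambda,\mu)}\wt(R)\prod_{(i,j)\in R}\frac{q-t}{1-q^{\lambda_i-\lambda_j-1}t^{j-i}} .
\]
By \eqref{eq:hook}, the denominators of each term are the factors of $c_\lambda$ at the cells outside $\Free(R)$. Multiplying by $c_\lambda$ gives \eqref{eq:intro2}. Setting $t=q^k$ and dividing each of the $|\lambda|$ displayed binomials by $1-q$ gives \eqref{eq:relaypos}.
\end{proof}

\begin{remark}
At $t=0$, only the steps with $b=j$ survive in \eqref{eq:riccati}. Writing $m_r=\lambda_r-\lambda_{r+1}$, we get
\[
K_{\mu'\lambda'}(q)=q\,[m_i]_q\,[m_{j-1}]_q\prod_{i<r<j-1}[m_r+1]_q
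\]
for $\mu=\lambda-\varepsilon_i+\varepsilon_j$ with $j\geq i+2$. If $m_i,\ldots,m_{j-1}$ are all positive, Kostant's multiplicity formula gives $K_{\lambda\mu}=2^{j-i-1}$. Both Kostka numbers then grow exponentially with $j-i$.
\end{remark}

\subsection{Jack polynomials}

Let $|\lambda|=m\geq1$, and put $\widetilde J^{(\alpha)}_\lambda=\alpha^mJ^{(1/\alpha)}_\lambda=\lim_{q\to1}J_\lambda(X;q,q^\alpha)/(1-q)^m$. Alexandersson, Haglund, and Wang \cite{AHW} considered the expansions
\[
\langle\widetilde J_\lambda^{(\alpha)},s_\mu\rangle=\sum_{j=0}^{m-1}a_j\binom{\alpha+j}{m}=\sum_{j=1}^{m}b_{m-j}\binom\alpha j\,j!\,,
\]
and conjectured that all $a_j$ and $b_j$ are nonnegative integers. Their conjectures also assert real-rootedness, which we do not address.

\begin{theorem}\label{thm:AHW}
If $(\lambda,\mu)$ has depth at most one, then all $a_j$ and $b_j$ lie in $\NN$.
\end{theorem}

The proof multiplies linear factors one at a time, as in the standard recurrence for hit numbers of Ferrers boards. Define the \emph{slope} of a cell $s$ to be $\arm(s)/(\leg(s)+1)$.

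\begin{lemma}\label{lem:slope}
Let $R\in\Rel(\lambda,\mu)$. Then $\Free(R)$ contains a cell of slope $0$. If some cell of $\lambda$ has slope greater than an integer $r\geq1$, then $\Free(R)$ contains a cell of slope $r$.
\end{lemma}

\begin{proof}
The cell of a move has positive arm, so the last cell of every row is free.

Now take a row containing a cell of slope greater than $r$. Follow the quantity $\arm(s)-r(\leg(s)+1)$ along that row from right to left. It starts negative. It increases by one at a step where the leg is unchanged, and does not increase at any other step. It therefore first becomes positive on leaving a cell $s$ of slope exactly $r$ whose left neighbor has the same leg. The cell of a move $(i,j)$ has no such neighbor, since either $\lambda_j=0$ or column $\lambda_j$ has height at least $j$. So $s$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AHW}]
By Theorem~\ref{thm:relay}, $\langle\widetilde J_\lambda^{(\alpha)},s_\mu\rangle$ is an $\NN$-combination of the products
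\begin{equation}\label{eq:jackterm}
(\alpha-1)^{|R|}\prod_{s\in\Free(R)}\bigl((\leg(s)+1)\alpha+\arm(s)\bigr).
\end{equation}
List the factors from $\Free(R)$ by weakly increasing slope, followed by the factors $\alpha-1$. We claim that the product $f_p$ of the first $p$ factors is an $\NN$-combination of the $\binom{\alpha+j}p$ with $0\leq j<p$. This holds for $p=1$, since the first slope is $0$. For the induction step we use
\[
(u\alpha+v)\binom{\alpha+j}{p}=\bigl(u(j+1)-v\bigr)\binom{\alpha+j}{p+1}+\bigl(u(p-j)+v\bigr)\binom{\alpha+j+1}{p+1}.
\]
Both coefficients are nonnegative for the factor $\alpha-1$, and for any factor of slope $v/u\leq1$. If $v/u>1$, let $r=\lceil v/u\rceil-1$. By Lemma~\ref{lem:slope}, an earlier factor has slope $r$, so $f_p(-r)=0$. At $\alpha=-r$, the binomials with $r\leq j<p$ vanish, and those with $j<r$ are nonzero of sign $(-1)^p$. Hence only indices $j\geq r$ occur in $f_p$, and for them $u(j+1)\geq v$. This proves the claim, and so $a_j\in\NN$.

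Vandermonde's identity $\binom{\alpha+j}m=\sum_r\binom j{m-r}\binom\alpha r$ now shows that $b_j\geq0$. The $b_j$ are integers because \eqref{eq:jackterm} lies in $\mathbb{Z}[\alpha]$, and the falling factorials form a basis of $\mathbb{Z}[\alpha]$.
\end{proof}

\section{Two complementation rules}\label{sec:comp}

We return to $t=q^k$, with $k\geq1$. The first rule below comes from the familiar symmetry under complementation in a rectangle. The second is special to $t=q^k$, and uses different rectangles for $\lambda$ and $\mu$. The complement of $\lambda\subseteq(L^n)$ is $(L-\lambda_n,\ldots,L-\lambda_1)$.

\begin{theorem}\label{thm:comp}
Let $|\lambda|=|\mu|$.
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda,\mu\subseteq(L^n)$ have complements $\bar\lambda,\bar\mu$. If $\lambda\subseteq\bar\lambda$, then
\[
h^{(k)}_{\bar\lambda\bar\mu}=h^{(k)}_{\lambda\mu}\prod_{(i,j)\in\bar\lambda/\lambda}[k(n-i+1)+j-1]_q .
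\]
\item Let $\lambda\subseteq((kL)^n)$ and $\mu\subseteq(L^{kn})$ have complements $\bar\lambda,\bar\mu$ in these respective rectangles. If $\lambda\subseteq\bar\lambda$, then
\[
h^{(k)}_{\bar\lambda\bar\mu}=q^{(k-1)|\bar\lambda/\lambda|/2}\,h^{(k)}_{\lambda\mu}\prod_{(i,j)\in\bar\lambda/\lambda}[k(n-i)+j]_q .
\]
\end{enumerate}
In both cases, Conjecture~\ref{conj:H} for $(\lambda,\mu)$ implies it for $(\bar\lambda,\bar\mu)$ at the same $k$.
\end{theorem}

\begin{proof}
Complementation in a rectangle $(K^n)$ preserves dominance order, and $\Delta(y^{-1})=\Delta(y)$. Since (M1) and (M5) characterize the polynomials $P_\lambda(y)$, we have
\begin{equation}\label{eq:Pcomp}
P_{\bar\lambda}(y)=(y_1\cdots y_n)^KP_\lambda(y^{-1}).
\end{equation}
The same identity holds for Schur polynomials.

For $i\leq j\leq n$, the cells in row $i$ with leg $j-i$ have arms $\lambda_i-\lambda_j,\ldots,\lambda_i-\lambda_{j+1}-1$. Hence
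\[
\prod_{s\in\lambda}\bigl(1-zq^{\arm(s)}t^{\leg(s)}\bigr)=\prod_{i=1}^n(zt^{n-i};q)_{\lambda_i}\prod_{1\leq i<j\leq n}\frac{(zt^{j-i-1};q)_{\lambda_i-\lambda_j}}{(zt^{j-i};q)_{\lambda_i-\lambda_j}} .
\]
The last product is unchanged by complementation. Taking $z=t$ and $z=q$, we obtain for $\lambda\subseteq\bar\lambda$ that
\begin{equation}\label{eq:ratios}
\frac{c_{\bar\lambda}}{c_\lambda}=\prod_{(i,j)\in\bar\lambda/\lambda}\bigl(1-q^{j-1}t^{n-i+1}\bigr),\qquad
\frac{c'_{\bar\lambda}}{c'_\lambda}=\prod_{(i,j)\in\bar\lambda/\lambda}\bigl(1-q^{j}t^{n-i}\bigr).
\end{equation}

In case (i), \eqref{eq:Pcomp} gives $u_{\bar\lambda\bar\mu}=u_{\lambda\mu}$, and the first ratio in \eqref{eq:ratios} finishes the proof.

In case (ii), the product of the variables $y^{[k]}$ is $q^{n\binom k2}(y_1\cdots y_n)^k$, and their inverses are $q^{1-k}(y^{-1})^{[k]}$. So
\[
s_{\bar\mu}(y^{[k]})=q^{e}\,(y_1\cdots y_n)^{kL}\,s_\mu\bigl((y^{-1})^{[k]}\bigr),\qquad e=nL\binom k2-(k-1)|\mu|=\frac{(k-1)|\bar\lambda/\lambda|}2 .
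\]
The polynomial $s_\mu(y^{[k]})$ has degree at most $kL$ in $y_1$. By (M1), only partitions inside $((kL)^n)$ occur in its expansion \eqref{eq:Qside}. Applying \eqref{eq:Pcomp} with $K=kL$ to each term gives $\langle Q_{\bar\lambda},s_{\bar\mu}\rangle=q^e\langle Q_\lambda,s_\mu\rangle$. Now use $J_\lambda=c'_\lambda Q_\lambda$ and the second ratio in \eqref{eq:ratios}.
\end{proof}

The containment $\lambda\subseteq\bar\lambda$ holds whenever $L$ is large enough. The two rules can therefore be applied repeatedly to any pair from Theorem~\ref{thm:conepos} or Theorem~\ref{thm:relay}, and Conjecture~\ref{conj:H} holds for every pair so obtained.

\begin{example}
Apply rule (ii) with $k=n=2$ and $L=4$ to the pair $\lambda=(4,2)$, $\mu=(3,2,1)$ of Example~\ref{ex:relay}. The result is $\bar\lambda=(6,4)$, $\bar\mu=(4,3,2,1)$, a pair of depth three, with
\[
h^{(2)}_{\bar\lambda\bar\mu}=q^2\cdot q[2]_q^5[6]_q^2\cdot[3]_q[4]_q[7]_q[8]_q .
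\]
This agrees with the value obtained independently in Example~\ref{ex:cone}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHW} P.~Alexandersson, J.~Haglund, and G.~Wang. \emph{Some conjectures on the Schur expansion of Jack polynomials}. arXiv:1810.12763.

\bibitem{Bha} A.~Bhattacharya. \emph{Haglund's positivity conjecture for multiplicity one pairs}. arXiv:2205.11802.

\bibitem{BDHT} A.~Bhattacharya, Z.~Dai, Q.~Hou, and E.~Tong. \emph{Changing parameters in Hall--Littlewood functions}. arXiv:2610.41155.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam, and L.~Williams. \emph{From multiline queues to Macdonald polynomials via the exclusion process}. Amer. J. Math. 144 (2022).

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin. \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}. Ann. Probab. 35 (2007).

\bibitem{HHL} J.~Haglund, M.~Haiman, and N.~Loehr. \emph{A combinatorial formula for Macdonald polynomials}. J. Amer. Math. Soc. 18 (2005).

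\bibitem{HKOY} J.~Haglund, J.~S.~Kim, J.~Oh, and M.~Yoo. \emph{The $e$-expansion of integral form Macdonald polynomials}. arXiv:2610.34772.

\bibitem{HW} J.~Haglund and A.~T.~Wilson. \emph{Macdonald polynomials and chromatic quasisymmetric functions}. arXiv:1701.05622.

\bibitem{Hai} M.~Haiman. \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}. J. Amer. Math. Soc. 14 (2001).

\bibitem{Kaj} Y.~Kajihara. \emph{Euler transformation formula for multiple basic hypergeometric series of type $A$ and some applications}. Adv. Math. 187 (2004).

\b
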